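\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\cW{\mathcal W}
\def\fa{\mathfrak a}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\la{\lambda}
\def\om{\omega}
\def\ve{\varepsilon}

\title{Collision of homoclinic classes along arbitrary subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two different homoclinic classes may intersect. We show that their intersection can be any prescribed subshift. On every closed surface this happens in class $C^r$, for every finite $r$. This answers a question of Buzzi, Crovisier and Sarig, who proved that for $C^\infty$ surface diffeomorphisms the intersection has zero entropy. In dimension three or more it happens at the parameter $s=0$ of a $C^\infty$ arc whose two classes are disjoint for $s<0$ and equal for $s>0$.
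\end{abstract}

\section*{Introduction}

This paper is about the size of the set along which two different homoclinic classes can meet. For $C^1$-generic diffeomorphisms that set is empty, see \cite{Ar,CMP}. We want to know how badly this property can fail, in each dimension and each class of differentiability.

We first fix the terminology. The {\em homoclinic class\/} $H(P,f)$ of a saddle $P$ is the closure of the set of transverse homoclinic points of its orbit. Two saddles are {\em homoclinically related\/} if the unstable manifold of each orbit meets the stable manifold of the other transversely; their classes then coincide. The {\em index\/} of a saddle is its unstable dimension, and $\Omega(f)$ is the non-wandering set. A {\em subshift\/} is a nonempty closed invariant subset of a two-sided full shift on finitely many symbols.

D\'\i az and Santoro \cite{DS} built an arc of three-dimensional diffeomorphisms with two homoclinic classes that are first disjoint, then meet in a single saddle-node, and finally coincide. Collisions of hyperbolic classes are studied in \cite{DR}, and pairs of classes of concave skew products in \cite{DGR}. All these examples use a central direction in addition to a stable and an unstable one.

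Surfaces are more rigid. Buzzi, Crovisier and Sarig proved that, for a $C^\infty$ diffeomorphism of a closed surface, the classes of two saddles that are not homoclinically related intersect in a set of zero topological entropy \cite[Theorem~1]{BCS}. For finite $r$ their method works only above an entropy threshold $\la_{\max}(f)/r$, where $\la_{\max}(f)$ is the larger of the growth rates of $\|Df^{n}\|$ and $\|Df^{-n}\|$. They note that two classes can meet along a periodic orbit or a circle, and ask whether, for a given $1\le r<\infty$, the intersection can have positive entropy \cite[Question~2]{BCS}. They had no example even for $r=1$, see \cite[Section~6.4]{BCS}. Our main result gives a positive answer for every finite $r$.

\begin{maintheorem}\label{t.surface}
Let $M$ be a closed surface, $1\le r<\infty$, and $K$ a subshift. There is an arc $(g_s)_{s\in[0,1]}$ of $C^r$-diffeomorphisms of $M$, with saddle fixed points $P$ and $Q$, such that:
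\begin{itemize}
\item Neither of the classes $H(P,g_0)$, $H(Q,g_0)$ contains the other, and their intersection is a hyperbolic set on which $g_0$ is conjugate to $K$.
\item $H(P,g_s)=H(Q,g_s)$ for every $s>0$.
\item $g_0$ is a $C^r$-limit of diffeomorphisms for which the classes of $P$ and $Q$ are nontrivial and disjoint.
\end{itemize}
\end{maintheorem}

With one more dimension there is no loss of smoothness, and the saddle-node in the bifurcation of \cite{DS} can be replaced by any subshift.

\begin{maintheorem}\label{t.higher}
Let $M$ be a closed manifold with $\dim M\ge3$, and $K$ a subshift. There are an open set $W$ and a $C^\infty$ arc $(g_s)_{s\in[-1,1]}$ of diffeomorphisms of $M$, with saddle fixed points $P$ and $Q$ of indices $1$ and $2$, such that the maximal invariant set $\Lambda_s$ of $g_s$ in $W$ has the following properties.
\begin{itemize}
\item For $s<0$, $\Lambda_s\cap\Omega(g_s)$ is the disjoint union of $H(P,g_s)$ and $H(Q,g_s)$. Both classes are non-hyperbolic and locally maximal.
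\item $\Lambda_0\cap\Omega(g_0)=H(P,g_0)\cup H(Q,g_0)$, and on $H(P,g_0)\cap H(Q,g_0)$ the map $g_0$ is conjugate to $K$.
\item For $s>0$, $\Lambda_s=H(P,g_s)=H(Q,g_s)$.
\end{itemize}
\end{maintheorem}

Taking for $K$ a full shift and using \cite[Theorem~1]{BCS}, we get the complete list of cases.

\begin{maincoro}
Let $M$ be a closed manifold of dimension $d\ge2$, and $1\le r\le\infty$. There is a $C^r$-diffeomorphism of $M$ with two different homoclinic classes whose intersection has positive entropy if and only if $(d,r)\ne(2,\infty)$.
\end{maincoro}

Two points are left open. The entropy in Theorem~\ref{t.surface} is far below $\la_{\max}(g_0)/r$, so we do not decide whether that threshold is sharp. Also, on surfaces we obtain disjoint classes along a sequence converging to $g_0$, not along an arc.

\medskip

Here is the mechanism behind Theorem~\ref{t.surface}. The saddle $Q$ lies in an affine horseshoe, and the only way from this horseshoe to $P$ is a branch $(x,y)\mapsto(y,\psi(y)-\mu x)$, see Section~\ref{s.model}. The function $\psi$ is a $C^r$ staircase built on a Cantor set, the usual device against Sard-type lemmas in finite smoothness. We choose it so that every homoclinic orbit using this branch is a tangency, except for concatenations of some loops of $P$ that shadow the words of $K$.

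The difficulty is that orbits use the branch many times. The curves to which the graph of $\psi$ must be tangent therefore depend on $\psi$. They are not parallel, so they have to be kept apart. We do this by a parity rule: for a small number $b$, the past of an orbit acts at odd powers of $b$ and its future at even powers (Section~\ref{s.symbolic}). The rule survives iteration only if the contraction rates do not drift. In Section~\ref{s.leaves} we cancel the drift by small homotheties that depend only on the future. This is a version of Sinai's argument that a H\"older function is cohomologous to a function of the future \cite[Lemma~1.6]{Bo}. The map is built in Section~\ref{s.diffeo}, and its classes are determined in Section~\ref{s.classes}.

Section~\ref{s.higher} is independent and much simpler. It proves Theorem~\ref{t.higher} with a skew product over a horseshoe with circle fibres, in the tradition of \cite{GI}.

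\section{A horseshoe with a flat branch: the model map}\label{s.model}

Fix an integer $r\ge3$. We construct maps of class $C^{r-1}$, which is enough. We may assume $K\subset\{2,\dots,N\}^{\ZZ}$. Let $\cW$ be any set of nonempty words in the letters $2,\dots,N$; it will be chosen in Section~\ref{ss.end}. Put
$$
A=10r,\qquad R=100r^2,\qquad m=R^3,\qquad L=Rm,\qquad \la=b^{-m},\qquad \mu=b^{L}=\la^{-R},
$$
where $b>0$ is small in terms of $r$ and $N$. The constants in $O(\cdot)$ depend only on $r$ and $N$, and $o(1)$ denotes a quantity tending to $0$ with $b$, uniformly in all other data.

Our {\em letters\/} are the integers $p=-1$, $T=0$, and $1,\dots,N$. The letters other than $T$ are {\em linear\/}. Let $o_p=-1$, $o_T=1$, and $o_i=(-1)^{i+1}$ for $i\ge1$. In the square $\Delta=[-N-2,N+2]^2$ we call $y$ the {\em height\/} of $(x,y)$, and set
$$
F_0(x,y)=\big(bi+o_i\mu x,\ o_i\la(y-i)\big)\quad (y\in S_i,\ i\ne T),\qquad
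F_0(x,y)=\big(y,\ \psi(y)-\mu x\big)\quad (y\in S_T).
$$
For $i\ge1$, $S_i$ is the interval of heights sent onto $[-\frac12,N+\frac12]$, and $S_p$ is the one sent onto $[-\frac32,N+\frac12]$. We take $S_T=[-b^{3/2},b^{3/2}]$. The function $\psi\colon S_T\to[-\frac32,-\frac12]$ will be defined in Section~\ref{ss.psi}. It equals $-\frac32$ near the left end and $-\frac12$ near the right end, and $\|\psi\|_{C^r}\le\la$.

The images of the segments $\{0\}\times S_i$ are arcs placed from left to right, each ending at the height where the next begins. Join them by arcs of almost constant height, and thicken the resulting curve by a transverse vector field of size $\mu$. This extends $F_0$, independently of $\psi$, to an orientation preserving embedding of $\Delta$ into $[-N-1,N+1]^2$. We can arrange that $\|D^jF_0\|=O(\la^j)$ for $1\le j\le r$, and that points outside the strips $\{y\in S_i\}$ go to heights within $1/10$ of $\ZZ+\frac12$. Such points never come back to the strips.

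Let $P=(x_P,y_P)$ and $Q=(x_Q,y_Q)$ be the fixed points in the strips $p$ and $1$. Let $\Lambda\ni Q$ be the affine horseshoe on the letters $1,\dots,N$.

\section{Symbolic dynamics associated to the flat branch}\label{s.symbolic}

An {\em itinerary\/} is a sequence of letters $\om=(\om_k)_{k\in\ZZ}$ in which $T$ is always followed by $p$, and $p$ is always preceded by $p$ or $T$. We also require it to be constant, equal to $p$ or to $1$, near each end. A {\em passage\/} is a time $n$ with $\om_n=T$.

A passage has {\em context\/} $w\in\cW$ if it is immediately preceded by $pw$. It is a {\em loop\/} if it has a context $w$ and is followed by $p^{\nu(w)}$, where
$$
\nu(w)=R(|w|+1)+2 .
$$
In that case we call this occurrence of $pwT$ a {\em loop word\/}. The other passages are {\em ordinary\/}. The last ordinary passage is {\em critical\/}, and the earlier ones are {\em regular\/}. Our aim is to produce a tangency at every critical passage.

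For an ordinary passage $n$, let $n^+=n$ if $n$ has no context. Otherwise let $n^+$ be the first position after $n$ whose letter is not $p$. Thus $n^+$ is the time at which one learns that $n$ is ordinary. For any passage $n$ we write $n_1$ for the next ordinary passage, and put $n_1=n_1^+=\infty$ if there is none.

\subsection{Addresses}

We attach {\em exponents\/} $E_n(k)$ to positions $k\ne n$. The number $b^{E_n(k)}$ will be the size of the influence of the letter $\om_k$ at the passage $n$.

A passage $n$ {\em reads\/} the positions in increasing order of their exponents. A loop stops after reading $n+\nu(w)$, a regular passage stops after reading $n_1^+$, and the critical passage never stops. The list of letters read, with their positions relative to $n$, is the {\em address\/} of $n$. If $k$ is the $j$-th position read, its {\em depth\/} is
$$
f_n(k)=2j\quad\mbox{if }k>n,\qquad f_n(k)=2j+1\quad\mbox{if }k<n .
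$$
If the address is finite, with last exponent $e$, we put $\kappa=2\lceil e/(4r)\rceil$ and $\vartheta_n=e-\kappa$.

\medskip\noindent{\bf Past exponents.} Let $E_{k+1}(k)=1+L$ and, for every time $n>k$,
\begin{equation}\label{e.past}
E_{n+1}(k)=L+\begin{cases}
E_n(k)&\mbox{if $n$ is not a passage,}\\
f_n(k)&\mbox{if $n$ is a passage that reads $k$,}\\
E_n(k)-\vartheta_n&\mbox{if $n$ is a passage that does not read $k$.}
\end{cases}
\end{equation}
This recursion is never used across the critical passage.

\medskip\noindent{\bf Future exponents.} Let $n$ be a passage and $n<k\le n_1^+$. Suppose that a passage $n'\in(n,k)$ has a context $w$ and $k\le n'+\nu(w)$. Then $E_n(k)=E_n(n')+f$, where $f$ is the depth of the relative position $k-n'$ for a loop with context $w$. In all other cases,
$$
E_n(k)=m\cdot\#\{j\in(n,k):\om_j\ne T\}-\sum_{\text{loops }n'\in(n,k)}\vartheta_{n'} .
$$

These definitions are not circular. A loop with context $w$ sees the exponents $1+Lt$ at the positions $n-t$, $1\le t\le|w|+2$, and $m(i-1)$ at the positions $n+i$, $1\le i\le\nu(w)$. So it reads exactly $pw$ and $p^{\nu(w)}$, in an order depending only on $w$. This determines all future exponents. The ordinary passages are then treated from left to right.

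\begin{lemm}\label{l.exp}
\begin{enumerate}
\item Past exponents are odd and future exponents are even. Both increase strictly with $|k-n|$.
\item For $k<n$ we have $E_n(k)\le1+L(n-k)$. If $n$ is ordinary, $E_n(k)\ge L(n-k)/2$.
\item The first position read is $n+1$, with exponent $0$. Any other position read, with exponent $e$ and depth $f$, satisfies $e\ge m$ and $f+1\le e/R$.
\item The exponents read by $n$ are at most $2m(n_1-n)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The parities follow from the definitions. A loop reads at most $1+2e/m$ positions of exponent $\le e$, so (3) holds for loops, and their depths are less than $\kappa$. Across a loop $n'$ the future exponents take the values $E_n(n')+f$, and then $E_n(n')+m\nu(w)-\vartheta_{n'}=E_n(n')+m+\kappa$. Hence they increase strictly.

The depths for a loop with context $w$ are at most $m|w|$. Together with $E_n(n_1)\le m(n_1-n)$, this gives (4).

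Consecutive future exponents differ by $m$, except for at most $\nu(w)+1\le3R|w|$ increments after each context $w$. The letters of $w$ themselves give increments $m$. So $E_n(n+i)\ge m(i-1)/(4R)$.

The remaining assertions are proved from left to right. In (\ref{e.past}), a passage with last exponent $e$ gives $E_{n+1}(k)\ge E_n(k)+L-e$. For a regular passage $e$ is bounded by (4), and for a loop it is less than $m$ times the time to the next passage. Thus $E_n(k)\ge(L-3m)(n-k)$ when $n$ is ordinary. An ordinary passage therefore reads at most $1+5e/R^2$ positions of exponent $\le e$, which gives (3).

Finally, by (3), the depths at a non-critical passage lie strictly between $1$ and $\kappa$, and are smaller than the corresponding exponents. An unread past position has $E_n(k)-\vartheta_n>\kappa$. So (\ref{e.past}) preserves both the monotonicity and the upper bound in (2).
\end{proof}

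We record one consequence.
\begin{equation}\label{e.order}
\mbox{A passage $n$ with a context that reads a past letter $T$ is ordinary and has read $n^+$ before.}
\end{equation}
Indeed, that letter has exponent at least $1+L(|w|+2)>m(\nu(w)-1)$.

\begin{lemm}\label{l.tree}
Suppose that the addresses of two passages, possibly of different itineraries, agree in their first $j$ steps. Then either both stop, or both read next the same relative position with the same exponent.
\end{lemm}

\begin{proof}
Put both passages at time $0$, and use induction on the number of past letters $T$ read. The letters read determine whether the address stops, and also the exponent of the next future position. Let $k$ be the next past position. If $(k,0)$ contains no passage, its exponent is $1+L|k|$ in both cases. Otherwise, by (\ref{e.order}), both passages are ordinary and the itineraries agree on $(k,0^+]$. No passage in $(k,0)$ reads beyond $0^+$. By induction, the two addresses of such a passage agree until it reads $k$, and agree entirely if it does not read $k$. So (\ref{e.past}) gives the same $E_0(k)$.
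\end{proof}

\subsection{Cells and bands}

The finite initial segments of addresses form a tree. We call them {\em nodes\/}. Its leaves, the complete finite addresses, are called {\em labels\/}. There are regular labels, and one loop label $\fl_w$ for each $w\in\cW$. A node $\fn$ other than the root consists of a past word and a future word, and has a last exponent $e_\fn$. The children of a node differ only in the last letter read. For a label $\fa$ we put $\theta_\fa=b^{\vartheta}=b^{e_\fa-\kappa}$.

Let $\varsigma_n(k)$ be the product of the signs $o_{\om_j}$ over the $j$ strictly between $k$ and $n$. The root has centre $0$ and {\em cell\/} $S_T$. If $\fn$ is obtained from $\fm$ by reading the position $k$ at depth $f$, its centre and cell are
$$
c_\fn=c_\fm+\varsigma_n(k)\,\om_k\,b^f,\qquad I_\fn=[c_\fn-b^{f+1/2},\,c_\fn+b^{f+1/2}].
$$
The cells of the children of $\fm$ are disjoint and lie well inside $I_\fm$. By Lemma~\ref{l.exp}, $|I_\fn|\ge b^{e_\fn/R}$ when $e_\fn>0$. The {\em core\/} of a label $\fa$ is the much smaller interval $\{|y-c_\fa|<b^{\kappa+1/4}\}$.

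The {\em domain\/} $D_n$ of an ordinary passage is $S_T$, unless $n$ has a context and is not the first passage. In that case $D_n$ is the cell of the node at which $n$ reads $n^+$. Note that
\begin{equation}\label{e.domain}
|D_n|\ge\la^{-d}\quad\mbox{whenever $n+d$ is a later passage.}
\end{equation}

The {\em standard extension\/} of a past word prolongs it to the left by $p^\infty$ if its first letter is $p$, and by $1^\infty$ otherwise. The {\em reference itinerary\/} $\om^\fn$ of a non-root node has a passage at $0$. Its past is the standard extension of the past word of $\fn$. Its future is the future word of $\fn$ followed by $1^\infty$, or by $p1^\infty$ if that word ends in $T$. By Lemma~\ref{l.tree}, the address of this passage goes through $\fn$. The passage is ordinary unless $\fn$ is a loop label. When it is ordinary, (\ref{e.order}) shows that
\begin{equation}\label{e.refdomain}
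\mbox{its domain contains the cell of the parent of $\fn$.}
\end{equation}

We now describe the heights compatible with a given future. For a linear letter $i$, and for a loop with context $w$, let
$$
\pi_i(y)=i+o_i\,y/\la,\qquad
\pi_{\fl_w}(y)=c_{\fl_w}+(y-h_{\fl_w})/\theta_{\fl_w},\quad\mbox{where } h_{\fl_w}=\pi_p^{\nu(w)}(y_Q).
$$
Write $\pi^{(k)}$ for the map corresponding to the time $k$. The {\em band\/} of a passage $n$ is
$$
V_n=\pi^{(n+1)}\circ\dots\circ\pi^{(n_1-1)}(2D_{n_1}),
$$
where $2D$ is the concentric interval of double length. If $n_1=\infty$, the band is the single point $\pi^{(n+1)}\circ\dots\circ\pi^{(k)}(y_*)$. Here $k$ is large, and $y_*$ is $y_P$ or $y_Q$ according to the end of $\om$. Let $h_\fn$ be the midpoint of the band $V_0$ of $\om^\fn$. For loop labels this agrees with the notation above.

In these compositions the value at time $k$ is $\om_k+o(1)$. At a loop it is within $O(b^{\kappa+m})$ of the centre of the label, because the value at the next time is within $O(\la^{-\nu(w)})$ of $h_{\fl_w}$.

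\begin{lemm}\label{l.future}
Let $\om,\tilde\om$ have a passage at $0$, and let their futures first differ at a position $k\le0_1^+$. For $v$ and $\tilde v$ in their bands,
$$
v-\tilde v=\big(\varsigma_0(k)(\om_k-\tilde\om_k)+o(1)\big)\,b^{E_0(k)} .
$$
Moreover, if the address of a passage $n$ goes through a non-root node $\fn$, then $V_n$ is within $O(b^{e_\fn+1/2})$ of $h_\fn$.
\end{lemm}

\begin{proof}
Suppose $k\le n'+\nu(w)$ for a passage $n'\in(0,k)$ with context $w$. The two values at time $n'$ then lie in the doubled cells of the sibling nodes at which $n'$ reads $\om_k$ and $\tilde\om_k$. If there is no such $n'$, the two values at time $k$ are $\om_k+o(1)$ and $\tilde\om_k+o(1)$. In both cases the remaining maps $\pi^{(j)}$ are common to the two itineraries, and their slopes give the formula.

For the last assertion, compare with $\om^\fn$. Either the futures first differ at a position $\le n_1^+$, whose exponent exceeds $e_\fn$, or the two bands coincide. A band is a point or has length $O(b^{E_n(n_1^+)+1/2})$.
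\end{proof}

\section{Unstable lines and the control of distortion}\label{s.leaves}

We attach to each non-root node an affine function $\gamma_\fn$, and put $\Gamma_\fn=\gamma_\fn+h_\fn$. The definitions below form a recursion on the number of passages in the past, justified by Lemma~\ref{l.leaf}.

\subsection{Affine maps along an itinerary}

If $k$ is a passage with label $\fa$, let
$$
A_k(x,y)=\big(y,\ \Gamma_\fa(y)+\theta_\fa(y-c_\fa)-\mu x\big).
$$
If $\om_k$ is linear, let $A_k$ be the corresponding affine branch of $F_0$, with one exception. When $k$ is the first position of a loop word $pwT$, we precede the branch by the shear
$$
(x,y)\mapsto\big(x,\ y+\beta_w(x-x_P)\big),\qquad \beta_w=\mu\,(\mu/\la)^{|w|+1}/\theta_{\fl_w}.
$$
The branches $pw$ take the line $\{x=x_P\}$ to a vertical line $\{x=x_w\}$. We set $\gamma_{\fl_w}\equiv\mu x_w$.

The choice of $\beta_w$ cancels the dependence on $x$ of the height after the loop word. So the composition of the maps $A_k$ along a loop word sends horizontal lines to horizontal lines. It acts on heights as the inverse of the composition of the maps $\pi^{(k)}$. It multiplies horizontal distances by $\mu^{|w|+2}/\theta_{\fl_w}$ times the product of the signs of its letters.

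Since $e_{\fl_w}=L(|w|+1)+m$, we have $\la^{|w|+1}\beta_w=b^{L-m+\kappa}$. Hence the shear moves the height at the loop by much less than the size of the core. Also
\begin{equation}\label{e.beta}
\beta_w\le b^{\kappa}\le\la^{-A(|w|+1)}\,|I_{\fl_w}|^{r+1}.
\end{equation}

Let $0$ be an ordinary passage. Given small numbers $(\eta_k)_{k\le0}$, consider the maps $e^{\eta_{k+1}}A_k$, $k<0$. There is a unique sequence of lines $(\ell_k)_{k\le0}$, each mapped to the next, that are vertical and have bounded abscissae near $-\infty$. Their directions do not depend on the $\eta_k$. We shall see that $\ell_0$ has an equation $\mu x=\gamma(y)$, and we call $\gamma'$ its {\em slope\/}.

Let $\fa$ be a regular label, and $\alpha$ a past word ending with the past word of $\fa$. Consider the itinerary whose past is the standard extension of $\alpha$ and whose future is that of $\om^\fa$. Let $\sigma(\alpha,\fa)$ be the slope of its line $\ell_0$. Put
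$$
\phi(\alpha,\fa)=\log\Big(1+\frac{\gamma_\fa'-\sigma(\alpha,\fa)}{\theta_\fa}\Big),\qquad
\ve(i\alpha,\fa)=\phi(i\alpha,\fa)-\phi(\alpha,\fa)
$$
for each letter $i$ that can precede $\alpha$. For all other words put $\ve(\cdot,\fa)=0$. Writing $\fa_n$ for the label of $n$, let
$$
\eta^0_k=\sum_{k<n<0,\ n\text{ regular}}\ve(\om_k\dots\om_{n-1},\fa_n).
$$
The {\em leaf\/} of the passage $0$ is the function $\gamma$ obtained with $\eta_k=\eta_k^0$. For a node $\fn$ that is not a loop label, $\gamma_\fn$ is the leaf of $\om^\fn$.

In particular $\phi(\cdot,\fa)$ vanishes on the past word of $\fa$. So for a regular passage $n$ at which $\ell_n$ has slope $\sigma$, the sum telescopes:
\begin{equation}\label{e.telescope}
\theta_{\fa_n}+\gamma'_{\fa_n}-\sigma=\theta_{\fa_n}\exp\sum_{k<n}\ve(\om_k\dots\om_{n-1},\fa_n).
\end{equation}

\subsection{Separation of the leaves}

We call $(\eta'_k)_{k\le0}$ an {\em admissible error\/} if $|\eta_k'|\le b\,\la^{-10|k|}\,|D_0|$ for all $k$.

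\begin{lemm}\label{l.leaf}
Let $0$ be an ordinary passage of $\om$, and let $\eta_k=\eta^0_k+\eta_k'$ with an admissible error.
\begin{enumerate}
\item[(a)] The line $\ell_0$ is a graph over the $y$-axis. The backward orbit $(x_k,y_k)$ of any of its points over $D_0$ satisfies $x_{k+1}=b\om_k+O(b^2)$ and $y_k=\om_k+o(1)$. At each passage $k<0$, the height $y_k$ lies in the core of $\fa_k$.
\item[(b)] The function defining $\ell_0$ differs from the leaf by a constant of size
$$O\Big(\mu\sum_{k\le0}(2\la\mu)^{|k|}\,|\eta_k'|\,/\,|D_0|\Big).$$
\item[(c)] Let $0$ also be ordinary for $\tilde\om$, and let $k$ be the last negative position at which $\om$ and $\tilde\om$ differ. On the intersection of the two domains, the leaves satisfy
$$
\gamma-\tilde\gamma=\big(\varsigma_0(k)(\om_k-\tilde\om_k)+o(1)\big)\,b^{E_0(k)} .
$$
\item[(d)] $|\ve(\alpha,\fa)|\le\la^{-A|\alpha|}|I_\fa|^{r+1}$. If $\ve(\alpha,\fa)\ne0$, then $\mu^{|\alpha|}\le b^{e_\fa}$.
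\end{enumerate}
\end{lemm}

\begin{proof}
We use induction on the number of passages before $0$; in (d), on the number of letters $T$ in $\alpha$. The reference itinerary of the label of an earlier passage has fewer passages in its past. So the maps $A_k$ and the numbers $\eta^0_k$ are already defined.

\smallskip\noindent(a) Let $n$ be the last ordinary passage before $0$, with label $\fa$ and $e=e_\fa$. Start at time $n+1$ from a point $(x,v)$ with $x\in S_T$ and $v\in V_n$, and first apply the maps $A_k$ without homotheties. Then $y_k=\om_k+o(1)$, the loops are crossed in the middle halves of their cores, and the final height ranges over $2D_0$.

For $k>n$ we have $\eta_k=\eta'_k$, and the linear parts of the maps involved have norm at most $2\la$. So inserting the homotheties moves the point at time $k$ by
\begin{equation}\label{e.shadow}
O\big(b\,\la^{-10|k|}\,|D_0|\big).
\end{equation}
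At a loop this is much less than the size of the core, since $|k|>\nu(w)$. At time $0$ it is $o(1)|D_0|$. The composition preserves horizontal lines, so every height in $D_0$ comes from a height $v\in V_n$. If there is no earlier ordinary passage, the same argument, started on a remote vertical line $\ell_k$, proves (a).

It remains to see that $A_n$ maps the part of $\ell_n$ over the core of $\fa$ across the heights $V_n$. Relative to the passage $n$, the error at time $k\le n$ is $\ve(\om_k\dots\om_{n-1},\fa)+\eta'_k$. It is admissible by (d), (\ref{e.domain}) and $I_\fa\subset D_n$. By (b), (d) and $\la^{-2|n|}\le b^{e}$, the function defining $\ell_n$ differs from the leaf of $n$ by $O(\mu b^e)$. By (c), that leaf is within $O(b^{e+1})$ of $\gamma_\fa$ on $I_\fa$. So the point of $\ell_n$ over $y\in I_\fa$ is sent to the height
$$
h_\fa+\theta_\fa(y-c_\fa)+O(b^{e+1}).
$$
On the core, $\theta_\fa(y-c_\fa)$ ranges over $(-b^{e+1/4},b^{e+1/4})$. By Lemma~\ref{l.future} these heights cover $V_n$. The induction hypothesis at $n$ completes the proof of (a).

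\smallskip\noindent(b) Switch on the errors one at a time. By (a), the segment of $\ell_0$ over $D_0$ comes from a bounded segment of $\ell_k$. The error $\eta'_k$ translates $\ell_k$ by a vector of size $O(|\eta'_k|)$, which spans with that segment a parallelogram of area $O(|\eta_k'|)$. Each later map multiplies areas by at most $2\la\mu$. At time $0$, the area is $|D_0|$ times the horizontal displacement of $\ell_0$.

\smallskip\noindent(c) Suppose the domains meet. If $(k,0)$ contains a passage, then the two itineraries agree on $(k,0^+]$, so Lemma~\ref{l.tree} applies to the passages in $(k,0)$. Let $q$ be the last of them that reads $k$, and let $q=k$ if none does.

The passages in $(q,0)$ have the same labels for both itineraries. No loop word contains both $q$ and $q+1$, because a loop reads all of $pw$. Hence the maps $A_j$, $q<j<0$, and the numbers $\eta^0_j$, $j>q$, are common to $\om$ and $\tilde\om$.

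Follow backwards a point $z_0\in\ell_0$ over the common domain, and let $\delta_j$ be the signed horizontal distance from $\tilde\ell_j$ to $z_j$. Let $n\le0$ be the first ordinary passage after $q$. By (a), the height of $z_n$ lies in both domains of $n$. The map from time $q+1$ to time $n$ preserves horizontal lines. So $\delta_{q+1}$ is the difference of the abscissae, at time $q+1$, of the backward orbits of $z_n$ and of the point of $\tilde\ell_n$ at the same height. Part (a) applies to both orbits and gives
$$
\delta_{q+1}=(\om_k-\tilde\om_k+o(1))\,b\ \ \mbox{ if }q=k,\qquad
\delta_{q+1}=\big(\varsigma_q(k)(\om_k-\tilde\om_k)+o(1)\big)\,b^{f_q(k)}\ \ \mbox{ if }q>k .
$$
In the second case we used that the two heights at time $q$ lie in the cells of sibling nodes.

From then on, a linear letter $i$ multiplies $\delta$ by $o_i\mu$. Taking each loop word as a whole, a loop counts as a factor $\mu/\theta_{\fl_w}$. A regular passage with label $\fa$ multiplies $\delta$ by $\mu/(\theta_\fa+\gamma_\fa'-\tilde\sigma)$, where $\tilde\sigma$ is the slope of the line of $\tilde\om$. The homothety at time $j$ multiplies $\delta$ by $\exp\eta^0_j$.

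By (\ref{e.telescope}), the homotheties cancel the deviations from $\mu/\theta_\fa$, except for the terms $\ve(\tilde\om_j\dots\tilde\om_{n'-1},\fa_{n'})$ with $j\le q+1\le n'$ and $j<n'$. By (d), these add up to $O(\la^{-A})$. The remaining factors are exactly those recorded in (\ref{e.past}), and (c) follows.

\smallskip\noindent(d) We may assume that the past word of $\fa$ is a proper suffix of $\alpha$. Let $E$ be the exponent of the position $-|\alpha|$, which is not read. Then $e_\fa<E\le1+L|\alpha|$, which gives the second assertion. Also $E\ge L|\alpha|/2$.

By (c), the two leaves involved in $\ve(\alpha,\fa)$ differ by $O(b^E)$ on $I_\fa$, and each differs there from $\gamma_\fa$ by $O(b^{e_\fa+1})$. These functions are affine, so the same bounds divided by $|I_\fa|$ hold for the slopes. The arguments of the logarithms are therefore $1+o(1)$, and
$$
|\ve(\alpha,\fa)|=O\big(b^{E-e_\fa+\kappa}/|I_\fa|\big)=O\big(b^{E/(2r)}/|I_\fa|\big).
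$$
To conclude, note that $b^{E/(4r)}\le|I_\fa|^{r+2}$ and $b^{E/(4r)}\le\la^{-R|\alpha|/(8r)}\le\la^{-(A+1)|\alpha|}$.
\end{proof}

\section{Construction of the diffeomorphism}\label{s.diffeo}

\subsection{The staircase}\label{ss.psi}

Put $\rho_\fn=b^{e_\fn+1/4}$. For the root put $\Gamma\equiv-1$ and $\rho=1/4$. Lemmas~\ref{l.future} and~\ref{l.leaf}(c), with (\ref{e.refdomain}), give two facts on the cell of a node $\fm$ that is not a label.
\begin{itemize}
\item Every child $\fn$ of $\fm$ satisfies $|\Gamma_\fn-\Gamma_\fm|+2\rho_\fn<\rho_\fm$.
\item If $\fn,\fn'$ are children with $c_\fn<c_{\fn'}$, then $\Gamma_{\fn'}-\Gamma_\fn\ge b^{e_\fn}/2>4\rho_\fn$.
\end{itemize}
The parity rule is used here: a difference in the past and a difference in the future never have the same exponent, so they cannot cancel.

Fix a smooth nondecreasing odd function $\Theta$ with $\Theta(t)=t$ on $[0,1]$ and $\Theta(t)=2$ for $t\ge3$. On $I_\fn$ let
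$$
\psi_\fn(y)=\Gamma_\fn(y)+\rho_\fn\,\Theta\big((y-c_\fn)/a_\fn\big),
$$
where $a_\fn=\rho_\fn/\theta_\fn$ is the radius of the core if $\fn$ is a label, and $a_\fn=|I_\fn|/10$ otherwise. Near the ends of $I_\fn$ we have $\psi_\fn=\Gamma_\fn\mp2\rho_\fn$.

Start with the function of the root and refine it one generation at a time. On the cell of a node $\fm$ that is not a label, replace $\psi_\fm$ by $\psi_\fn$ on the cell of each child $\fn$. On each remaining gap, use a convex combination of the two affine functions prescribed at its ends, with a rescaled fixed smooth step function as weight.

The change made in $I_\fm$ is supported in its interior. Its $C^r$-norm is $O(\rho_\fm|I_\fn|^{-r}+\rho_\fn a_\fn^{-r})$, maximized over the children. For $e_\fm>0$ we have $|I_\fn|\ge b^{3+e_\fm/R}$, and labels have $a_\fn\ge b^{3+e_\fn/(2r)}$. So this norm is at most $b^{e_\fm/3}$. Exponents increase along the tree, and cells of one generation are disjoint. Hence the process converges in $C^r$ to a function $\psi$ as required in Section~\ref{s.model}.

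\begin{lemm}\label{l.psi}
\begin{enumerate}
\item Let $\fn$ be a child of $\fm$. If $y\in I_\fm$ and $|\psi(y)-\Gamma_\fn(y)|<\rho_\fn$, then $y\in I_\fn$. If moreover $\fn$ is a label, then $y$ is in its core, where $\psi(y)=\Gamma_\fn(y)+\theta_\fn(y-c_\fn)$.
\item If $y$ lies in all cells of an infinite address, then $\psi(y)=\lim\Gamma_\fn(y)$ and $\psi'(y)=\lim\gamma_\fn'$, the limits being taken along that address.
\end{enumerate}
\end{lemm}

\begin{proof}
The first fact above gives $|\psi-\Gamma_\fn|\le2\rho_\fn$ on every cell $I_\fn$. With the second fact it follows that, inside $I_\fm$, we have $\psi\ge\Gamma_\fn+2\rho_\fn$ to the right of $I_\fn$ and $\psi\le\Gamma_\fn-2\rho_\fn$ to the left. This proves (1). Part (2) follows from the $C^1$-convergence, since $\rho_\fn/|I_\fn|\to0$.
\end{proof}

\subsection{Shears and homotheties}\label{ss.schauder}

Let $\mathcal K$ be the set of pairs $(\eta,\zeta)$ of $C^{r-1}$ functions on $\Delta$ that vanish for $|y|\ge N+1$ and whose derivatives of orders $0,\dots,r-1$ are bounded by $\la^{-1}$ and $\la^{-1}$-Lipschitz. It is convex, and compact in the $C^{r-1}$ topology. For such a pair put
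$$
F=G^{-1}\circ F_0\circ Z,\qquad G(z)=e^{-\eta(z)}z,\qquad Z(x,y)=\big(x,\ y+\zeta(x,y)(x-x_P)\big).
$$
This is an embedding of $\Delta$ into its interior. Its orbits satisfy $z_{k+1}=e^{\eta(z_{k+1})}F_0(Z(z_k))$.

For a letter $i$, let $\chi_i$ be a bump function equal to $1$ on $[i-\frac14,i+\frac14]$ and supported in $(i-\frac13,i+\frac13)$. For a label $\fa$, let $\chi_\fa$ be a rescaled fixed bump function, equal to $1$ on the middle third of $I_\fa$ and supported in its interior. We regard them as functions of the height of a point. For a word $\alpha=\alpha_0\dots\alpha_{t-1}$ let
$$
\chi_{\alpha,\fa}=(\chi_\fa\circ F^t)\prod_{k=0}^{t-1}\chi_{\alpha_k}\circ F^k .
$$
We want
\begin{equation}\label{e.fixed}
\eta=\sum_{\fa\text{ regular}}\ \sum_\alpha\ve(\alpha,\fa)\,\chi_{\alpha,\fa},\qquad
\zeta=\sum_{w\in\cW}\beta_w\,\chi_{pw,\fl_w}.
\end{equation}

By the chain rule, $\|D^jF^k\|\le(C\la)^{jk}$ for $j\le r$, where $C=O(1)$ and the order $r$ refers to Lipschitz constants. So the derivatives of $\chi_{\alpha,\fa}$ up to order $r$ are at most $\la^{(r+1)|\alpha|}|I_\fa|^{-r}$. The cells of labels are disjoint. By Lemma~\ref{l.leaf}(d) and (\ref{e.beta}), the norms of the terms in each series of (\ref{e.fixed}) therefore add up to at most
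$$
\sum_{t\ge1}(N+2)^t\la^{-(A-r-1)t}\sum_\fa|I_\fa|\le\la^{-1}.
$$
Thus the right-hand sides of (\ref{e.fixed}) define a continuous map of $\mathcal K$ into itself. Schauder's theorem gives a solution. From now on $F$ is the map associated to any solution.

Restrict $F$ to a smooth disc in $\Delta$ that contains $F(\Delta)$ in its interior, and place this disc in a chart of $M$. By the disc theorem \cite[Chapter~8]{Hi}, $F$ extends to a $C^{r-1}$-diffeomorphism of $M$. The disc is a trapping region, so the extension does not affect the classes of $P$ and $Q$.

\section{The homoclinic classes: Proof of Theorem~\ref{t.surface}}\label{s.classes}

\subsection{Orbits that feel no homothety}\label{ss.free}

Let $z$ be a point whose forward $F_0$-orbit stays in the linear strips. Suppose that its $F$-orbit has a height in $S_T$, for the first time at time $t$. By (\ref{e.fixed}), $|\eta|$ and $|\zeta|$ are at most $2\la^{-A(t-k)}$ at $F^k(z)$, for $k<t$. As $F_0$ is $O(\la)$-Lipschitz, the two orbits are $o(1)$-close at time $t$. This is a contradiction.

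So every $\chi_{\alpha,\fa}$ vanishes near each point of the $F$-orbit of $z$, and $F$ and $F_0$ agree to first order along it. In particular, $P$ and $Q$ are saddles of $F$ with horizontal local stable manifolds, and $\Lambda$ is a hyperbolic set of $F$.

The values of $\eta$ and $\zeta$ at a point are determined by its letter and its later iterates. Going backwards from the local stable manifolds, one step at a time, we thus find the following orbits of $F$. Along each of them $\eta=0$ and $D\eta=D\zeta=0$.
\begin{itemize}
\item[(O1)] For each $w\in\cW$, the orbit of the maps $A_k$ with itinerary $p^\infty wTp^\infty$, which starts on $\{x=x_P\}$ and ends on $\{y=y_P\}$. It is a transverse homoclinic orbit of $P$, because the loop word preserves the horizontal direction.
\item[(O2)] The $F_0$-orbit with itinerary $p^\infty1^\infty$. It is a transverse intersection of $W^u(P)$ and $W^s(Q)$.
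\item[(O3)] The $F_0$-orbit of $(x_Q,\bar y)$, where $\bar y$ is the common point of the cells of the address of the passage in $1^\infty Tp^\infty$. Here $\bar y$ lies in the cell of no label, and $\psi(\bar y)=\mu x_Q+y_P$ by Lemma~\ref{l.psi}. So this orbit lies in $W^u(Q)\cap W^s(P)$.
\end{itemize}

\subsection{Ordinary passages force tangencies}

Let $z_k=(x_k,y_k)$ be an orbit of $F$ that converges to $P$ or $Q$ in each direction. Every $Z(z_k)$ lies in a strip, and the letters $\om_k$ of these strips form an itinerary.

\begin{prop}\label{p.tangent}
If $\om$ has an ordinary passage, the stable and unstable manifolds containing the orbit are tangent along it.
\end{prop}

\begin{proof}
We first show that each passage takes place in the cells of its address. Put $\eta_k=\eta(z_k)$ and, at a passage, $v_n=\psi(y_n)-\mu x_n$. By (\ref{e.fixed}), $\eta_k$ is a sum of {\em contributions\/} of the passages $n>k$. The contribution of $n$ is $\ve(\om_k\dots\om_{n-1},\fa)\chi_\fa(y_n)$ if $y_n$ lies in the cell of a regular label $\fa$, and is zero otherwise.

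For a passage $n$ and $k\le n$, let $\eta'_k$ be the sum of the contributions of the passages $\ge n$. Assume that the loops after $n$ lie in their cores, so that they contribute nothing. We need two estimates.

First, if $n$ is ordinary and $y_n\in D_n$, then $\eta'$ is an admissible error for $n$. Indeed, the cell of a label that contains $y_n$ lies in $D_n$, and we apply Lemma~\ref{l.leaf}(d) and (\ref{e.domain}).

Second, let $\fm,\fn$ be consecutive nodes of the address of $n$, and suppose $y_n\in I_\fm$. Then
\begin{equation}\label{e.error}
\mu^{n-k}|\eta'_k|\le\la^{-10(n-k)}\,b^{e_\fn},
\end{equation}
with an extra factor $|D_n|$ on the right if $n$ is ordinary and $y_n\in D_n$. To see this, note that a label contributing at $n$ descends from $\fm$, so its exponent is at least $e_\fn$. Both parts of Lemma~\ref{l.leaf}(d) then bound that contribution. The later contributions add up to at most $2\la^{-A(n_1-k)}$. For them we use $b^{e_\fn}\ge\la^{-2(n_1-n)}$, from Lemma~\ref{l.exp}(4), and (\ref{e.domain}).

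\medskip\noindent{\bf Step 1.} {\em Every passage $n$ satisfies $v_n\in V_n$. If $n$ is a loop, $y_n$ is in the core of its label. If $n$ is ordinary and has a context, $y_n$ is in the cell of the node at which $n^+$ is read.}

We go through the passages from the last to the first. Assume the claim for the passages after $n$. Then the shears applied after time $n$ are exactly those of the loop words. If $n_1=\infty$, no homothety acts after $n$, and $v_n\in V_n$. Otherwise $y_{n_1}\in D_{n_1}$, and the $\eta_k$ with $n<k\le n_1$ satisfy the bounds of an admissible error for $n_1$. As in (\ref{e.shadow}), the maps $A_k$ without homotheties send $(y_n,v_n)$ to a height in $2D_{n_1}$. This means that $v_n\in V_n$.

Now let $n$ have context $w$. We descend its address from the root to the node in the claim. Suppose $y_n\in I_\fm$, and let $\fn$ be the next node. Following the abscissa along $pw$ and using (\ref{e.error}), we get
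$$
\mu x_n=\mu x_w+O(\mu^{|w|+2})+O\Big(\sum_{k\le n}\mu^{n-k+1}|\eta'_k|\Big)=\mu x_w+O(b^{e_\fn+1}).
$$
The past of $\om^\fn$ has no passage and agrees with $p^\infty w$ at the positions read. So $\gamma_\fn=\mu x_w+O(b^{e_\fn+1})$. With Lemma~\ref{l.future} this gives
\begin{equation}\label{e.descend}
\psi(y_n)=\mu x_n+v_n=\Gamma_\fn(y_n)+O(b^{e_\fn+1/2}).
\end{equation}
By Lemma~\ref{l.psi}, $y_n\in I_\fn$, and $y_n$ is in the core if $\fn$ is a label. This proves Step 1. In particular $y_n\in D_n$ at every ordinary passage.

\medskip\noindent{\bf Step 2.} {\em At every ordinary passage, $y_n$ lies in all cells of the address. At a regular passage it lies in the core of the label.}

We now go from the first ordinary passage to the last. All passages before $n$ lie in their cores. So up to time $n$ the orbit is given by the maps $e^{\eta_{k+1}}A_k$, with $\eta_k=\eta_k^0+\eta'_k$ and an admissible error. Hence $z_n\in\ell_n$.

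Suppose $y_n\in I_\fm$, and let $\fn$ be the next node of the address. Let $\gamma$ be the leaf of $n$. By Lemma~\ref{l.leaf}(b) and (\ref{e.error}), $\mu x_n=\gamma(y_n)+O(b^{e_\fn+1})$. By Lemma~\ref{l.leaf}(c) and (\ref{e.refdomain}), $\gamma(y_n)=\gamma_\fn(y_n)+O(b^{e_\fn+1})$. So (\ref{e.descend}) holds again, and Lemma~\ref{l.psi} lets us descend.

\medskip\noindent{\bf Step 3.} By Steps 1 and 2, each function $\chi_{\alpha,\fa}$ is constant near each $z_k$. The series (\ref{e.fixed}) converge in $C^1$, so $D\eta=D\zeta=0$ along the orbit. Therefore the unstable direction at the critical passage $n$ is that of $\ell_n$, spanned by $(\gamma'/\mu,1)$.

For the deep nodes $\fn$ of its address, $\gamma-\gamma_\fn=O(b^{e_\fn+1})$ on $I_\fn$. Hence $\gamma'_\fn\to\gamma'$, and Lemma~\ref{l.psi} gives $\psi'(y_n)=\gamma'$. So the unstable direction at $z_{n+1}$ is horizontal. After that time there are only linear letters and loop words, which preserve the horizontal direction. The local stable manifolds are horizontal, and the proposition follows.
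\end{proof}

\subsection{End of the proof of Theorem~\ref{t.surface}}\label{ss.end}

The first passage of a homoclinic orbit of $Q$ has no context, so it is ordinary. By Proposition~\ref{p.tangent}, a transverse homoclinic orbit of $Q$ has no passage. Then $\eta=\zeta=0$ along it, and it lies in $\Lambda$. Hence
$$
H(Q,F)=\Lambda .
$$
Likewise, all passages of a transverse homoclinic orbit of $P$ are loops. So every maximal word in the letters $1,\dots,N$ of its itinerary belongs to $\cW$.

\medskip\noindent{\bf The intersection.} Let $\cW$ be the set of all nonempty words of $K$, and let $g_0$ be the extension of $F$. By the last remark, every finite word in the code of a point of $H(P,g_0)\cap\Lambda$ is a word of $K$. Conversely, let $\xi\in K$. The orbits (O1) with $w=\xi_{-j}\dots\xi_j$ accumulate on the point of $\Lambda$ coded by $\xi$. So $H(P,g_0)\cap H(Q,g_0)$ is the copy of $K$ in $\Lambda$. It contains neither $P$ nor $Q$, so neither class contains the other.

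\medskip\noindent{\bf The collapse.} By Proposition~\ref{p.tangent}, the orbit (O3) is a tangency. Take a small disc around one of its points $z$, containing no other point of the closures of (O2) and (O3). Let $R_s$ be a smooth arc of diffeomorphisms supported in this disc, with $R_0$ the identity, such that $R_s$ fixes $z$ and $DR_s(z)$ is the rotation by the angle $s$. Put $g_s=R_s\circ g_0$. For $0<s\le1$ both heteroclinic orbits are transverse. So $P$ and $Q$ are homoclinically related, and $H(P,g_s)=H(Q,g_s)$.

\medskip\noindent{\bf Nearby disjoint classes.} Let $\cW_J$ be the set of words in $\cW$ of length at most $J$, and let $\psi_J,\eta_J,\zeta_J,F_J$ be objects constructed from it. The class $H(P,F_J)$ is nontrivial by (O1). None of its orbits spends more than $J$ consecutive iterates in the strips $1,\dots,N$. So it is disjoint from $H(Q,F_J)=\Lambda$.

The data of a given node, and a given number $\ve(\alpha,\fa)$, involve only contexts of bounded length. For large $J$ they are therefore the same for $\cW_J$ as for $\cW$. All our bounds are uniform in $J$, so $\psi_J\to\psi$ in $C^r$. A subsequence of $(\eta_J,\zeta_J)$ converges in $\mathcal K$, and its limit solves (\ref{e.fixed}) for $\cW$. We take this solution to define $g_0$. Then $F_J\to F$ in $C^{r-1}$ along the subsequence, and the extensions to $M$ can be chosen to converge as well. This completes the proof of Theorem~\ref{t.surface}. \qed

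\section{Collision and collapse in higher dimensions: Proof of Theorem~\ref{t.higher}}\label{s.higher}

The notation of this section is independent of the previous ones.

\subsection{The family}

Let $K\subset\mathcal A^\ZZ$. Take a smooth horseshoe map $f$ of a trapping disc, with affine branches indexed by $\mathcal A\cup\{u,d,p\}$, where $u,d,p$ are three new letters. Points that leave its open square never return. We identify the horseshoe $\Sigma$ with the full shift.

Fix a small $c>0$. For $\xi\in\Sigma\setminus K$ put $\rho(\xi)=c\,e^{-k^2}$, where $k\ge0$ is the least integer such that $\xi_{-k}\dots\xi_k$ is not a word of $K$. Put $\rho=0$ on $K$. Bump functions on the rectangles of generation $k$ have $C^j$-norms at most exponential in $k$. So $\rho$ extends to a $C^\infty$ function on the disc, with $0\le\rho\le2c$.

On the circle $\mathbb T=\RR/12\ZZ$ let $v(y)=1-\cos(\pi y/6)$. Choose smooth even vector fields $X_u,X_d,X_p$ such that:
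\begin{itemize}
\item each of them differs from $v$ by a constant on $[0,1]$ and by a constant on $[4,5]$, is negative at $0$, and is positive on $(5,6]$;
\item $X_u>0$ on $[\frac12,6]$ and $X_d<0$ on $[0,5)$;
\item on $[2,3]$ we have $X_u=1$, $X_d=-\sqrt2$ and $X_p=\frac52-y$.
\end{itemize}
Over the strips $u,d,p$ we use these fields. Over a point $z$ of a strip in $\mathcal A$ we use the field $v+cs-\rho(z)$. Extend this family smoothly to the disc, and let $\varphi_{s,z}$ be the time-$\tau$ map. We take $\tau$ so small that these maps and their inverses are $2$-Lipschitz and move points by less than $1/10$. Put
$$
g_s(z,y)=\big(f(z),\varphi_{s,z}(y)\big).
$$
If $\dim M>3$, multiply by a linear contraction of a ball. The resulting embeddings of a trapping region in a chart of $M$ are isotopic to the inclusion. They extend to a $C^\infty$ arc of diffeomorphisms of $M$ by the isotopy extension theorem \cite[Chapter~8]{Hi}.

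Let $W$ be the part of the open region over the square, so that $\Lambda_s=\Sigma\times\mathbb T$. The points $P=(p^\infty,\frac52)$ and $Q=(p^\infty,-\frac52)$ are saddles of indices $1$ and $2$, and their classes lie in $\Lambda_s$. We write $y_n$ for the fibre coordinate of the $n$-th iterate of $(\xi,y)$.

\begin{lemm}\label{l.middle}
Let $(\xi,y)\in\Lambda_s$. Suppose there are points $y'$ arbitrarily close to $y$, and times $n$ arbitrarily large, with $y'_n\in[1,4]$. Then $(\xi,y)\in H(P,g_s)$.
\end{lemm}

\begin{proof}
Inside $[2,3]$ the letters $u$ and $d$ act as the translations by $\tau$ and $-\sqrt2\,\tau$. So the images of $\frac52$ under words in $u,d$ are dense in $[2,3]$. Applying powers of $u$ and of $d$, we see that they are dense in $\mathbb T$.

Replace all letters of $\xi$ outside $(-n,n)$ by letters in $\{u,d,p\}$. The values of $\rho$ at the times in $(-n,n)$ do not depend on which ones we choose. At a time $j\in[0,n)$ the value of $\rho$ has changed by at most $c\,e^{-(n-j)^2}$. So the new $y'_n$ lies in $[\frac34,\frac{17}4]$. A power of $u$ or $d$ takes it into $(2,3)$, and we continue with $p^\infty$.

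With this future, all fibre points in a small interval $J$ around $y'$ converge to $P$. Now choose the letters at times $\le-n$ to be $p^\infty$ followed by a word in $u,d$ that takes $\frac52$ into the preimage of $J$ at time $-n+1$. This gives a homoclinic point of $P$ close to $(\xi,y)$. It is transverse, because $W^s(P)$ contains the fibre direction and the intersection in the base is transverse.
\end{proof}

The fields are even and the definition of $\rho$ is symmetric in time. So reversing time and changing $y$ into $-y$ turns each argument about $P$ into one about $Q$.

\subsection{Dynamics before and at the collision}

Let $s\le0$, and let $a\ge0$ be the small solution of $v(a)=-cs$. Over the strips, all our fields are negative on $(-a,a)$, nonpositive at $\pm a$, positive on $(5,7)$, and nonnegative at $5$ and $7$. Hence every arc
\begin{equation}\label{e.arcs}
[\,y^*,\,12+y_*\,],\qquad y^*\in[5,7],\quad y_*\in[-a,a],
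\end{equation}
is forward invariant, and so is its interior. Let $\Lambda^+$ and $\Lambda^-$ be the sets of points of $\Lambda_s$ whose whole orbit has its fibre coordinate in $[a,5]$ and in $[-5,-a]$, respectively.

Any other orbit of $\Lambda_s$ passes from the exterior to the interior of one of the arcs (\ref{e.arcs}), so it is wandering. An orbit that leaves $[a,5]$ never returns to it, so $H(P,g_s)\subset\Lambda^+$.

Conversely, let $(\xi,y)\in\Lambda^+$. If $y_n\in[1,4]$ for infinitely many $n>0$, Lemma~\ref{l.middle} applies. Otherwise $y_n$ eventually stays in $[a,1)$, or eventually stays in $(4,5]$. On $[0,1]$ and on $[4,5]$, every field is the strictly increasing function $v$ plus a constant. So two different orbits over the same $\xi$ cannot both remain forever in one of these intervals. At an arbitrarily late time, push $y_n$ slightly up in the first case and slightly down in the second. The new orbit must enter $[1,4]$, and Lemma~\ref{l.middle} applies again. Thus
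$$
H(P,g_s)=\Lambda^+,\qquad H(Q,g_s)=\Lambda^-,\qquad\Lambda_s\cap\Omega(g_s)=\Lambda^+\cup\Lambda^- .
$$

For $s<0$ we have $a>0$, so the classes are disjoint. They are the maximal invariant sets of the parts of $W$ where $0<y<6$ and $-6<y<0$. The transitive set $\Lambda^+$ contains $P$ and the saddle $(d^\infty,5)$ of index $2$, so it is not hyperbolic. The same holds for $\Lambda^-$ by symmetry.

For $s=0$, a point of $\Lambda^+\cap\Lambda^-$ has $y_n=0$ for all $n$. This happens exactly when all its letters are in $\mathcal A$ and $\rho$ vanishes along its orbit. Hence $H(P,g_0)\cap H(Q,g_0)=K\times\{0\}$.

\subsection{Dynamics after the collision}

Let $s>0$. The points $(\xi,y)$ for which $\xi$ agrees near $+\infty$ with an element of $K$ are dense in $\Lambda_s$. Along their forward orbits $\rho\to0$, so eventually the fields are at least $cs/2$ everywhere. These orbits turn around the circle and visit $[1,4]$ infinitely often. By Lemma~\ref{l.middle}, $H(P,g_s)=\Lambda_s$. By symmetry, $H(Q,g_s)=\Lambda_s$. This completes the proof of Theorem~\ref{t.higher}. \qed

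\end{document}
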